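\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{thmm}{Theorem}
\theoremstyle{definition}
\newtheorem{defs}[lemma]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\QGr}{QGr}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Proj}{Proj}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cc}{\mathcal}
\newcommand{\bb}{\mathbb}

\begin{document}

\title[Reconstruction for symmetric quasi-coherent sheaves]{A short proof of the reconstruction theorem for symmetric quasi-coherent sheaves}
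\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Garkusha's theorem that $\QGr R$ and $\QGr^\Sigma R$ are equivalent
when $R$ is a commutative graded ring, finitely generated over a $\bb Q$-algebra $R_0$.
It rests on the fact that $\sigma\times1$ and $1\times\sigma$ are conjugate in $\Sigma_{2n}$,
and needs no tensor structure on $\QGr^\Sigma R$. The same method shows that
$\QGr^\Sigma R=\QGr(R\otimes\bb Q)$ for arbitrary $R_0$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Serre~\cite{Se}, quasi-coherent sheaves on a projective scheme are graded modules
over its homogeneous coordinate ring $R$, taken modulo torsion. The resulting category $\QGr R$
makes sense for noncommutative rings as well~\cite{AZ}, but then it usually has no tensor product.

Guided by the symmetric spectra of Hovey, Shipley and Smith~\cite{HSS}, Garkusha~\cite{G} obtains
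a tensor product by working with rings and modules whose $n$th components carry actions of the
symmetric groups $\Sigma_n$. A localization of these symmetric modules gives his category
$\QGr^\Sigma R$ of symmetric quasi-coherent sheaves. His main result,
\cite[Theorem~6.1 and Corollary~6.2]{G}, compares it with the classical category.

\begin{thmm}[Reconstruction]
Let $R$ be a commutative graded ring, finitely generated over a $\bb Q$-algebra $R_0$, and let the
symmetric groups act trivially on $R$. Then the forgetful functor $U$ and its left adjoint $F$
are quasi-inverse equivalences
   $$F:\QGr R\rightleftarrows\QGr^\Sigma R:U.$$
If moreover $R_0$ is Noetherian and $R$ is generated in degree one, then for $X=\Proj R$ the composite
   $$\Qcoh X\xrightarrow{\Gamma_*}\QGr^{\bb Z}R\xrightarrow{I}\QGr R\xrightarrow{F}\QGr^\Sigma R$$
is an equivalence. Here $\Gamma_*$ is Serre's functor and $I$ is induced by truncation.
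\end{thmm}

The only earlier proof known to us is the one in~\cite{G}. Besides Maschke's theorem, it has three
ingredients. The first is an $\Ext$-criterion for closed graded modules~\cite[Proposition~3.7]{G}.
The second is that $U$ preserves closed modules, which is proved by making non-equivariant maps
equivariant after a large shift~\cite[Proposition~5.4]{G}. The third is the monoidal structure on
$\QGr^\Sigma R$ together with the invertibility of the twists~\cite[Lemmas~4.5, 5.3, 5.7 and
Corollary~5.8]{G}. Cancelling an invertible object then shows that the symmetric groups act
trivially on closed modules.

Our proof needs none of the three. The localization in~\cite{G} is defined by a class of injective
modules, called stably fibrant. By definition, such a module $Q$ satisfies
   $$Q_n\cong\Hom(R[n],Q[2n]),$$
where brackets denote shifts. The group $\Sigma_{2n}$ acts on the right-hand side. Its subgroup
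$\Sigma_n\times1$ induces the given action on $Q_n$, and the conjugate subgroup $1\times\Sigma_n$
acts trivially. So the action on $Q_n$ is trivial. It follows at once that the two localizations
are defined by the same injective modules, and hence that $\QGr R$ and $\QGr^\Sigma R$ are the same
category of modules.

The use of Maschke's theorem to show that torsionfree injective graded modules are stably fibrant
is taken from~\cite{G}, as is the aim of proving that the actions are trivial. For $R=k[t]$,
symmetric modules are FI-modules, and the coinvariants functor appears in the work of Church,
Ellenberg and Farb~\cite[Definition~3.1.2]{CEF}. The conjugation argument is an elementary
relative of the well-known fact that permutations act on the tensor powers of an invertible object
through an abelian group (compare~\cite[Appendix~B]{G}). That fact lies behind Voevodsky's cyclic
permutation condition~\cite{V} and the comparisons of spectra with symmetric spectra
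in~\cite{H,AI,Hoy}. We do not use those comparisons.

The method also shows what happens without the hypothesis on $R_0$.

\begin{thmm}
For every commutative graded ring $R$ finitely generated over $R_0$, one has
$\QGr^\Sigma R=\QGr(R\otimes\bb Q)$. The forgetful functor $\QGr^\Sigma R\to\QGr R$ is an
equivalence if and only if $\Proj R$ is a $\bb Q$-scheme.
\end{thmm}

Section~\ref{prelim} contains the definitions, and Section~\ref{reconstrsection} proves the
reconstruction theorem. Section~\ref{general}, which is not needed for that proof, treats arbitrary
$R_0$. The one standard lemma on localization that we use is proved in Appendix~\ref{app}.

Throughout, $R=\bigoplus_{n\geq0}R_n$ is a commutative graded ring, finitely generated as an
$R_0$-algebra, with trivial actions of the symmetric groups.

\section{Graded modules and symmetric modules}\label{prelim}

Let $\cc T$ be a localizing subcategory of a Grothendieck category $\cc C$. An object $M$ is
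\emph{torsionfree} if $\Hom(\cc T,M)=0$, and \emph{closed} if also $\Ext^1(\cc T,M)=0$.
As in~\cite{G}, we identify the Gabriel quotient $\cc C/\cc T$ with the full subcategory of closed
objects. The quotient functor $q$ is then left adjoint to the inclusion~\cite[Chapter~III]{Ga}.

Write $\Gr R$ and $\Gr^{\bb Z}R$ for the categories of nonnegatively graded and $\bb Z$-graded
$R$-modules, and put $M(-m)_j=M_{j-m}$. A module is \emph{torsion} if each of its elements is
killed by some $R_{\geq n}$. One may equally use powers of $R_+$, because
$R_{\geq Nn}\subseteq R_+^n\subseteq R_{\geq n}$ when $N\geq1$ bounds the degrees of the generators.
The quotients of $\Gr R$ and $\Gr^{\bb Z}R$ by their torsion modules are $\QGr R$ and
$\QGr^{\bb Z}R$. The torsion modules in $\Gr R$ form the class $\Tors R$.

\begin{defs}
A \emph{symmetric $R$-module} is a module $M\in\Gr R$ with an action of $\Sigma_m$ on each abelian
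group $M_m$ such that
\begin{equation}\label{equiv}
 (\sigma\times\tau)(ua)=(\sigma u)a
 \qquad(u\in M_m,\ a\in R_d,\ \sigma\in\Sigma_m,\ \tau\in\Sigma_d).
\end{equation}
These modules and their equivariant homomorphisms form a Grothendieck category $\Gr^\Sigma R$.
It is generated by the free modules $F_mR$, for which $\Hom(F_mR,M)=M_m$.
\end{defs}

We regard $\Gr R$ as the full subcategory of $\Gr^\Sigma R$ on which all actions are trivial.
In both categories, kernels, cokernels and products are computed degreewise.

The \emph{shift} $M[r]$ of a symmetric module has components $M[r]_j=M_{r+j}$, with $\Sigma_j$
acting as $1_r\times\Sigma_j$. By~\eqref{equiv}, the group $\Sigma_r$ acts on $M[r]$ by
automorphisms of symmetric modules, $\pi$ acting as $\pi\times1_j$ in degree $j$.

\begin{defs}\label{fibrant}
Call a symmetric module $M$ \emph{stable} if the maps
   $$\omega_{m,n}:M_m\longrightarrow\Hom(R[n],M[m+n]),\qquad u\longmapsto(a\mapsto ua),$$
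are bijective for all $m,n\geq0$. It is \emph{stably fibrant} if it is stable and injective in
$\Gr^\Sigma R$. Put
   $$\Tors^\Sigma R=\{T\mid\Hom(T,Q[m])=0\text{ for all stably fibrant $Q$ and all }m\geq0\}$$
and $\QGr^\Sigma R=\Gr^\Sigma R/\Tors^\Sigma R$.
\end{defs}

This is the definition of~\cite[Section~5]{G}, written out degree by degree. Indeed, the internal
Hom is given by $[T,M]_m=\Hom(T,M[m])$, and the condition imposed there on an injective $M$ is
that each $[a_n,M]$ be invertible. Here $a_n:R[n]\wedge_RF_nR\to R$ is the counit at $R$ of the
adjunction between $-\wedge_RF_nR$ and $(-)[n]$. As for any counit, the adjunction turns
$\Hom(a_n,N)$ into the map $\Hom(R,N)\to\Hom(R[n],N[n])$, $f\mapsto f[n]$. For $N=M[m]$ this is
$\omega_{m,n}$.

Finally, $U:\Gr^\Sigma R\to\Gr R$ forgets the actions, $V$ is its left adjoint, and
$F:\QGr R\to\QGr^\Sigma R$ is the functor $M\mapsto q(VM)$.

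\section{Reconstruction Theorem}\label{reconstrsection}

\begin{lemma}\label{trivial}
The symmetric groups act trivially on every stable module $M$.
\end{lemma}

\begin{proof}
The group $\Sigma_{2n}$ acts on $M[2n]$, hence on $H=\Hom(R[n],M[2n])$. Consider the bijection
$\omega=\omega_{n,n}:M_n\to H$. For $\sigma,\tau\in\Sigma_n$, $u\in M_n$ and $a\in R_{n+j}$,
formula~\eqref{equiv} gives $(\sigma\times\tau\times1_j)(ua)=(\sigma u)a$, that is,
   $$(\sigma\times\tau)\,\omega(u)=\omega(\sigma u).$$
Since $\omega$ is onto, $1\times\sigma$ acts as the identity on $H$. So does its conjugate
$\sigma\times1$. Therefore $\omega(\sigma u)=\omega(u)$, and $\sigma u=u$.
\end{proof}

\begin{proposition}\label{same}
If $R_0$ is a $\bb Q$-algebra, the stably fibrant modules are exactly the torsionfree injective
objects of $\Gr R$.
\end{proposition}

\begin{proof}
By Lemma~\ref{trivial} we need only consider modules $Q\in\Gr R$.

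First, $Q$ is injective in $\Gr R$ if and only if it is injective in $\Gr^\Sigma R$. The ``if''
part is clear. For the converse, let $M$ be a symmetric module. By~\eqref{equiv}, the elements
$u-\sigma u$ span a graded submodule of $M$. The quotient $M_\Sigma\in\Gr R$ satisfies
$\Hom(M,Q)=\Hom(M_\Sigma,Q)$, and $M\mapsto M_\Sigma$ is exact by Maschke's theorem.

Now let $Q$ be injective. As all actions are trivial, $\omega_{m,n}$ is the restriction map
   $$\Hom(R(-m),Q)\longrightarrow\Hom(R_{\geq n}(-m),Q).$$
It is onto by injectivity, and its kernel is $\{u\in Q_m\mid uR_{\geq n}=0\}$. So $Q$ is stable
if and only if it is torsionfree.
\end{proof}

\begin{theorem}[Reconstruction]\label{reconstr}
If $R_0$ is a $\bb Q$-algebra, then $\QGr^\Sigma R=\QGr R$ as full subcategories of
$\Gr^\Sigma R$. In particular, $F$ and $U$ are quasi-inverse equivalences between them.
\end{theorem}

\begin{proof}
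Let $\cc I$ be the class of torsionfree injectives of $\Gr R$. It is closed under products. It is
also closed under shifts, since $\Hom(M,Q[m])=\Hom(M(-m),Q)$ in $\Gr R$. By
Proposition~\ref{same}, $\Tors^\Sigma R$ is therefore the left orthogonal of $\cc I$ in
$\Gr^\Sigma R$, just as $\Tors R$ is its left orthogonal in $\Gr R$. So in both categories the
closed objects are the kernels of morphisms between members of $\cc I$ (Lemma~\ref{kernels}).
This proves the equality.

Thus $U$ restricts to the identity functor $\QGr^\Sigma R\to\QGr R$. For closed $M$ and $N$ we have
$\Hom(qVM,N)\cong\Hom(VM,N)\cong\Hom(M,UN)$. Hence $F$ is left adjoint to this restriction, and so
is quasi-inverse to it.
\end{proof}

\begin{corollary}
Let $R_0$ be a Noetherian $\bb Q$-algebra, let $R$ be generated over $R_0$ by finitely many elements
of degree one, and put $X=\Proj R$. Set $\Gamma_*\cc F=\bigoplus_{d\in\bb Z}H^0(X,\cc F(d))$ and
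$IM=q(M_{\geq0})$. Then $F\circ I\circ\Gamma_*:\Qcoh X\to\QGr^\Sigma R$ is an equivalence.
\end{corollary}

\begin{proof}
Serre's theorem says that, for such a ring, $\Gamma_*:\Qcoh X\to\QGr^{\bb Z}R$ is an equivalence
(\cite{Se}; see also~\cite[\S2.7]{EGA}). The truncation $\Gr^{\bb Z}R\to\Gr R$ and the inclusion
$\Gr R\to\Gr^{\bb Z}R$ are exact and preserve torsion modules. So they induce functors between the
quotients, the first of which is $I$. These are quasi-inverse, because $M/M_{\geq0}$ is always
torsion and vanishes for $M\in\Gr R$. Now apply Theorem~\ref{reconstr}.
\end{proof}

\section{Arbitrary base rings}\label{general}

We now drop the hypothesis on $R_0$. Put $R_{\bb Q}=R\otimes\bb Q$, and regard $\Gr R_{\bb Q}$ as
the full subcategory of $\Gr R$ whose objects are $\bb Q$-vector spaces. The next lemma extends
the observation of Li and Ramos~\cite{LR} that the constant FI-module over a field of positive
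characteristic is not injective.

\begin{lemma}\label{rational}
Every stably fibrant module $Q$ is a $\bb Q$-vector space.
\end{lemma}

\begin{proof}
Let $p$ be a prime and $m\geq p$. The free module $F_mR$ has components
   $$(F_mR)_{m+j}=\bb Z[\Sigma_{m+j}/(1_m\times\Sigma_j)]\otimes_{\bb Z}R_j,\qquad j\geq0.$$
Right multiplication by $\Sigma_m\times1_j$ permutes the cosets freely. It defines automorphisms
of $F_mR$ which induce the given action on $\Hom(F_mR,Q)=Q_m$. If $\rho$ is the automorphism
defined by a $p$-cycle, then by freeness the sequence
   $$F_mR\xrightarrow{1-\rho}F_mR\xrightarrow{1+\rho+\cdots+\rho^{p-1}}F_mR\xrightarrow{1-\rho}F_mR$$
is exact. Applying $\Hom(-,Q)$ and Lemma~\ref{trivial}, we get an exact sequence
   $$Q_m\xrightarrow{0}Q_m\xrightarrow{p}Q_m\xrightarrow{0}Q_m.$$
So $p$ acts invertibly in all degrees $m\geq p$. It then acts invertibly on
$Q_m\cong\Hom(R[p],Q[m+p])$ for every $m\geq0$.
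\end{proof}

\begin{theorem}
One has $\QGr^\Sigma R=\QGr R_{\bb Q}\subseteq\QGr R$. The inclusion is an equivalence if and only
if $\Proj R$ is a $\bb Q$-scheme. If $R$ has positive characteristic, then $\QGr^\Sigma R=0$.
\end{theorem}

\begin{proof}
Let $\cc I$ and $\cc I_{\bb Q}$ be the classes of torsionfree injectives of $\Gr R$ and
$\Gr R_{\bb Q}$. The proof of Proposition~\ref{same} used the hypothesis on $R_0$ only for
Maschke's theorem. So every stably fibrant module still lies in $\cc I$, and hence in
$\cc I_{\bb Q}$ by Lemma~\ref{rational}. Conversely, let $Q\in\cc I_{\bb Q}$. The functor
$M\mapsto\Hom(M,Q)=\Hom((M\otimes\bb Q)_\Sigma,Q)$ is exact on $\Gr^\Sigma R$, so $Q$ is injective
there, and it is stable as before. Thus the stably fibrant modules form the class
$\cc I_{\bb Q}\subseteq\cc I$. The first and last assertions now follow as in
Theorem~\ref{reconstr}.

Next, $\Proj R$ is a $\bb Q$-scheme exactly when $\Proj(R/pR)$ is empty for all primes $p$, that
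is, when every $R/pR$ belongs to $\Tors R$. Suppose the inclusion is an equivalence. Then the image
of $R/pR$ in $\QGr R$ is a $\bb Q$-vector space killed by $p$, so $R/pR\in\Tors R$. Conversely,
suppose that every $R/pR$ belongs to $\Tors R$. Then multiplication by $p$ on any graded module has
kernel and cokernel in $\Tors R$, so it is invertible on closed modules. Hence
$\cc I=\cc I_{\bb Q}$, and the two categories coincide by Lemma~\ref{kernels}.
\end{proof}

\appendix
\section{Closed objects in Grothendieck categories}\label{app}

The following facts are classical (see~\cite{Ga,St}). For a class $\cc I$ of injective objects in
a Grothendieck category, the left orthogonal ${}^\perp\cc I=\{T\mid\Hom(T,\cc I)=0\}$ is a
localizing subcategory. Every localizing subcategory $\cc T$ is the left orthogonal of its
torsionfree injectives. Indeed, an object outside $\cc T$ has a nonzero torsionfree quotient, whose
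injective hull is again torsionfree.

\begin{lemma}\label{kernels}
Let $\cc I$ be a class of injectives closed under products, and let $\cc T={}^\perp\cc I$. Then the
$\cc T$-closed objects are the kernels of morphisms between members of $\cc I$.
\end{lemma}

\begin{proof}
Given $M$, let $K$ be the intersection of the kernels of all maps from $M$ to members of $\cc I$.
Taking a product shows that $K$ is itself such a kernel. Also $K\in\cc T$, since every map from $K$
to a member of $\cc I$ extends to $M$. Hence the torsionfree objects are exactly the subobjects of
members of $\cc I$. For $M\subseteq Q\in\cc I$ and $T\in\cc T$ one has
$\Ext^1(T,M)\cong\Hom(T,Q/M)$. So $M$ is closed if and only if $Q/M$ also embeds in a member
of $\cc I$.
\end{proof}

\end{document}
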